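\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\newcommand{\spin}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Correction terms and rational genus bounds\\ from a Heegaard diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Wu bounded the rational genus of a knot in a rational homology $3$--sphere from below by differences of Heegaard Floer correction terms. We give a short proof of their inequality which uses neither knot Floer homology nor surgery. A rational Seifert surface gives rise to a closed curve in a Heegaard diagram, and the inequality comes from adding up the jumps in the multiplicity of a domain along this curve. As an application, we recover the fact that Floer simple knots in L-spaces minimize the rational genus in their homology classes.
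\end{abstract}

\section{Introduction}

Many genus bounds in Heegaard Floer homology can be read off from a well chosen Heegaard diagram. This is how Ozsv\'ath and Szab\'o proved their adjunction inequalities for closed $3$--manifolds \cite[Section~7]{OSzAnn2} and for knots \cite[Section~5]{OSzKnot}. We will show that the rational genus bound of Ni and Wu \cite{NW} has a proof of the same kind.

Let $K$ be an oriented knot in an oriented rational homology $3$--sphere $Y$, with tubular neighborhood $\nu(K)$ and meridian $\mu$. By a {\it rational Seifert surface} for $K$ we mean a compact, connected, oriented surface $F$, properly embedded in the exterior of $K$, whose boundary is a family of parallel curves on $\partial\nu(K)$, all oriented in the direction of $K$. In particular $[\partial F]\cdot[\mu]\ne0$. Following Calegari and Gordon \cite{CG} and Turaev \cite{Tu}, one sets
$$\|K\|=\min_F\frac{\max\{0,-\chi(F)\}}{2\,|[\partial F]\cdot[\mu]|},\qquad \Theta(a)=\min_{[K]=a}2\|K\|\quad\text{for }a\in H_1(Y;\mathbb Z).$$
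The main theorem of \cite{NW} compares these quantities with the correction terms $d(Y,\fs)$ of \cite{OSzAbGr}.

\begin{thm}[Ni--Wu]\label{thm:Main}
Let $K$ be a knot in a rational homology $3$--sphere $Y$. Every rational Seifert surface $F$ for $K$ satisfies
\begin{equation}\label{eq:Main}
1+\frac{-\chi(F)}{|[\partial F]\cdot[\mu]|}\ge\max_{\fs\in\spin(Y)}\big\{d(Y,\fs+\PD[K])-d(Y,\fs)\big\}.
\end{equation}
In particular, $1+\Theta([K])$ is at least the right hand side of (\ref{eq:Main}).
\end{thm}

We know of two earlier proofs. The original one establishes a graded symmetry of the knot Floer complex of a rationally null-homologous knot, and combines it with a minimax formula for the correction terms. Wu and Yang \cite{WY} later gave a shorter proof. It uses the large surgery formula, the invariants $V$ and $H$, the grading shifts of a $2$--handle cobordism, and results of Hedden and Levine \cite{HL} on the absolute Alexander grading and its symmetry. In both proofs the surface $F$ enters only at the end, through Ni's theorem that link Floer homology detects the Thurston norm \cite{Ni}.

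The proof given here needs three facts about closed $3$--manifolds, all of which are also used in \cite{NW}: the conjugation invariance of $d$, the dependence of Spin$^c$ structures on the basepoint, and the Lee--Lipshitz formula for the relative $\mathbb Q$--grading. Two basepoints $w,z$ in a Heegaard diagram give two gradings of the same generators. Let $\delta$ be their difference. For a diagram built from $F$, an elementary count shows that the values of $\delta$ lie in an interval whose length is twice the left hand side of (\ref{eq:Main}). A one-line chain map shows that every difference $d(Y,\fs+\PD[K])-d(Y,\fs)$ lies in this interval. These differences are symmetric about $0$, and the theorem follows.

The idea of comparing the gradings at two basepoints is due to Ni and Wu, and our Proposition~\ref{prop:Basepoint} is a signed version of the estimate in \cite[Section~4.3]{NW}. Its proof follows the pattern of the inequality for negative definite cobordisms \cite[Section~9]{OSzAbGr}. Up to sign, $\delta$ is twice the Alexander grading (see \cite[Theorem~3.3]{NW} and \cite{HL,Zemke}), so Proposition~\ref{prop:Count} is a chain-level form of the easy half of Ni's theorem. Working with the breadth of a set of gradings also has precedents, for instance in the work of Hedden and Raoux \cite{HR}. Our simplification has two sources. The count in Section~\ref{sect:Diagram} brings in $F$ directly. Moreover, we only use $\delta$ up to an additive constant, and determining that constant is a large part of both earlier proofs. We do not recover the $4$--dimensional version of Theorem~\ref{thm:Main} proved in \cite{WY}.

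The same set-up gives the principal application in \cite{NW}. With $\mathbb Z/2\mathbb Z$ coefficients, $Y$ is called an {\it L-space} when $\dim\widehat{HF}(Y)=|H_1(Y;\mathbb Z)|$, and $K$ is called {\it Floer simple} when $\dim\widehat{HFK}(Y,K)=\dim\widehat{HF}(Y)$.

\begin{thm}[Ni--Wu]\label{thm:Simple}
A Floer simple knot $K$ in an L-space has a rational Seifert surface for which (\ref{eq:Main}) is an equality. Consequently, $\|K\|\le\|K_1\|$ for every knot $K_1$ homologous to $K$.
\end{thm}

For simple knots in lens spaces, this had been conjectured by Rasmussen \cite{Ras}.

Section~\ref{sect:Prelim} states the facts we quote. In Section~\ref{sect:Diagram} we construct the Heegaard diagram and carry out the count. Theorem~\ref{thm:Main} is proved in Section~\ref{sect:Bound}. Theorem~\ref{thm:Simple} is deduced in Section~\ref{sect:Appl}, the only section which uses knot Floer homology.


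\section{Preliminaries}\label{sect:Prelim}

Throughout, $(\Sigma,\ba,\bb)$ is a Heegaard diagram for the rational homology sphere $Y$. Its genus $g$ may be taken larger than $2$. A {\it generator} is a point of $\mathbb T_\alpha\cap\mathbb T_\beta$, and a {\it basepoint} is a point of $\Sigma-\ba-\bb$. Since $b_1(Y)=0$, the diagram is admissible for every basepoint. We use integer coefficients. Everything below also holds over a field, with ``non-torsion'' replaced by ``nonzero''.

\subsection{Correction terms}

We recall the definitions from \cite{OSzAnn1,OSzAbGr}. A basepoint $p$ assigns to each generator $\bx$ a Spin$^c$ structure $\fs_p(\bx)$ and an absolute grading $\Gr_p(\bx)\in\mathbb Q$. The set $\pi_2(\bx,\by)$ is nonempty exactly when $\fs_p(\bx)=\fs_p(\by)$. The complex $CF^\infty_p(\fs)$ has a basis of pairs $[\bx,i]$ with $\fs_p(\bx)=\fs$ and $i\in\mathbb Z$. The degree of $[\bx,i]$ is $\Gr_p(\bx)+2i$, and
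$$\partial_p[\bx,i]=\sum_{\by}\ \sum_{\phi\in\pi_2(\bx,\by),\ \ind(\phi)=1}\#\widehat{\mathcal M}(\phi)\,[\by,i-n_p(\phi)],$$
where $\ind$ is the Maslov index. One choice of almost complex structures and orientations serves for any finite set of basepoints \cite[Section~3]{OSzAnn1}, so the numbers $\#\widehat{\mathcal M}(\phi)$ do not depend on $p$.

The pairs with $i<0$ span a subcomplex $CF^-_p(\fs)$, with quotient $CF^+_p(\fs)$. The {\it correction term} $d(Y,\fs)$ is the least degree of a non-torsion element in the image of
$$\pi_p\co HF^\infty_p(\fs)\to HF^+_p(\fs).$$
Such elements always exist, and $d(Y,\fs)$ is independent of the diagram and of $p$. If $J$ denotes conjugation of Spin$^c$ structures, then \cite[Section~4]{OSzAbGr}
\begin{equation}\label{eq:Conj}
d(Y,J\fs)=d(Y,\fs).
\end{equation}

\subsection{Basepoints and {\rm Spin$^c$} structures}

The following is part of \cite[Lemma~2.19]{OSzAnn1}.

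\begin{lem}[Ozsv\'ath--Szab\'o]\label{lem:Spinc}
Suppose that basepoints $w,z$ are joined by an arc which crosses one $\alpha$ curve $\alpha_0$ once and misses all other $\alpha$ and $\beta$ curves. Let $c$ be an oriented closed curve in the $\alpha$ handlebody which crosses the disk bounded by $\alpha_0$ once and misses the other $\alpha$ disks. Then $\fs_z(\bx)-\fs_w(\bx)=\pm\PD[c]$, with a sign independent of $\bx$.
\end{lem}

\subsection{Rational domains and the relative grading}

Let $\psi$ be a rational linear combination of the regions of $\Sigma-\ba-\bb$, and let $\partial_\alpha\psi$ be the part of $\partial\psi$ lying in $\ba$. One calls $\psi$ a {\it rational domain} from $\bx$ to $\by$ if $\partial\partial_\alpha\psi=\sum y_i-\sum x_i$, where $x_i,y_i\in\alpha_i$ are the coordinates of $\bx,\by$. The domain of a class in $\pi_2(\bx,\by)$ is an example with integer coefficients. Since the $\alpha$ and $\beta$ curves span $H_1(\Sigma;\mathbb Q)$, there is a rational domain between any two generators.

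Put $\ind(\psi)=e(\psi)+n_{\bx}(\psi)+n_{\by}(\psi)$. Here $e$ is the Euler measure, and $n_{\bx}$ is the sum, over the coordinates of $\bx$, of the average of the four adjacent multiplicities. This expression involves no basepoint.

\begin{thm}[{Lee--Lipshitz \cite[Sections~2.3 and~4]{LL}}]\label{thm:LL}
If $\psi$ is a rational domain from $\bx$ to $\by$ and $p$ is a basepoint, then
$$\Gr_p(\bx)-\Gr_p(\by)=\ind(\psi)-2n_p(\psi).$$
\end{thm}

In \cite{LL} this is stated for $n_p(\psi)=0$. The general case follows by subtracting $n_p(\psi)\Sigma$ from $\psi$, since $\ind(\Sigma)=(2-2g)+g+g=2$.

Given two basepoints $w,z$, we define
$$\delta(\bx)=\Gr_z(\bx)-\Gr_w(\bx).$$
Applying Theorem~\ref{thm:LL} at $z$ and at $w$ and subtracting, we get
\begin{equation}\label{eq:Delta}
\delta(\bx)-\delta(\by)=2\big(n_w(\psi)-n_z(\psi)\big)
\end{equation}
for every rational domain $\psi$ from $\bx$ to $\by$.


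\section{Rational Seifert surfaces in Heegaard diagrams}\label{sect:Diagram}

Let $F$ be a rational Seifert surface for $K$, and write
$$q=|[\partial F]\cdot[\mu]|\ge1,\qquad k=1-\chi(F)\ge0.$$

\begin{lem}\label{lem:Diagram}
There exist a Heegaard diagram for $Y$, with $\ba=\{\alpha_0,\dots,\alpha_{g-1}\}$, and a closed curve $\gamma\subset\Sigma-\bb$ such that:
\begin{enumerate}
\item[(a)] $K$ lies in the $\alpha$ handlebody, crosses the disk bounded by $\alpha_0$ once, and misses the other $\alpha$ disks;
\item[(b)] $\gamma$ crosses $\alpha_0$ at $q$ points, all with the same sign;
\item[(c)] $\gamma$ crosses each of $\alpha_1,\dots,\alpha_k$ at two points with opposite signs, and misses the remaining $\alpha$ curves.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $k$ disjoint properly embedded arcs which cut $F$ into a disk. Thicken them to $1$--handles attached to $\nu(K)$, each meeting $F$ in a band, and call the resulting handlebody $H$. The part of $F$ outside $H$ is a disk $D$. Let $\alpha_1,\dots,\alpha_k$ be the belt circles of the $1$--handles. The curve $\partial D$ runs over each $1$--handle twice, along the two sides of the band, and it does so in opposite directions because $F$ is oriented. The components of $\partial F$ are parallel and coherently oriented, so there is a meridian $\alpha_0\subset\partial\nu(K)$ which avoids the feet of the $1$--handles and crosses $\partial D$ at $q$ points of the same sign.

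Let $N$ be the union of $H$ and a $2$--handle $\nu(D)$ with core $D$. The complement of $N$ is the knot exterior cut open along $F$. It is connected, because $F$ is connected and has nonzero intersection number with the closed curve $\mu$. Hence $Y$ is obtained from $N$ by attaching $1$--handles, $2$--handles and a single $3$--handle. As $\nu(D)\cap\partial N$ consists of two disks, we may attach the new $1$-- and $2$--handles away from $\nu(D)$. We may also keep the feet of the new $1$--handles away from $\alpha_0,\dots,\alpha_k$, and add cancelling pairs to make the genus larger than $2$.

This handle decomposition gives a Heegaard diagram. Its $\alpha$ curves are $\alpha_0,\dots,\alpha_k$ together with the belt circles of the new $1$--handles, and $\partial D$ is one of its $\beta$ curves. Take $\gamma$ to be a parallel copy of $\partial D$.
\end{proof}

Write $\gamma\cap\alpha_0=\{a_1,\dots,a_q\}$, and place basepoints $w,z$ on $\gamma$ immediately on the two sides of $a_1$. By Lemma~\ref{lem:Spinc} and (a), we can label them so that
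\begin{equation}\label{eq:Shift}
\fs_z(\bx)=\fs_w(\bx)+\PD[K]\quad\text{for every generator }\bx.
\end{equation}

\begin{prop}\label{prop:Count}
In this diagram, any two generators $\bx,\by$ satisfy
$$|\delta(\bx)-\delta(\by)|\le2\Big(1+\frac{-\chi(F)}q\Big).$$
\end{prop}

\begin{proof}
Let $\psi$ be a rational domain from $\bx$ to $\by$, and orient the $\alpha$ curves. For a point $a\in\ba-\bb$, let $m(a)$ be the coefficient of $\partial\psi$ at $a$. This is the jump in the multiplicity of $\psi$ when one crosses $\ba$ positively at $a$. The part of $\partial\psi$ on $\alpha_i$ has boundary $y_i-x_i$, so it is an embedded arc (empty if $x_i=y_i$) plus a rational multiple of $\alpha_i$. Therefore
\begin{equation}\label{eq:One}
|m(a)-m(b)|\le1\quad\text{if $a$ and $b$ lie on the same $\alpha$ curve.}
\end{equation}

Orient $\gamma$ so that its crossings with $\alpha_0$ are positive, and let $b_i^+,b_i^-$ be its positive and negative crossings with $\alpha_i$, for $1\le i\le k$. Since $\gamma$ is closed and misses $\bb$, the jumps along it add up to zero:
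$$\sum_{j=1}^qm(a_j)+\sum_{i=1}^k\big(m(b_i^+)-m(b_i^-)\big)=0.$$
Equivalently,
$$q\,m(a_1)=\sum_{j=2}^q\big(m(a_1)-m(a_j)\big)+\sum_{i=1}^k\big(m(b_i^-)-m(b_i^+)\big).$$
There are $q-1+k=q-\chi(F)$ terms on the right, each of absolute value at most $1$ by (\ref{eq:One}). Thus
$$|n_w(\psi)-n_z(\psi)|=|m(a_1)|\le\frac{q-\chi(F)}q,$$
and the proposition follows from (\ref{eq:Delta}).
\end{proof}


\section{The genus bound}\label{sect:Bound}

\subsection{Changing the basepoint}

For $h\in H^2(Y;\mathbb Z)$ and $\fs\in\spin(Y)$, write
$$\Delta_h(\fs)=d(Y,\fs+h)-d(Y,\fs).$$

\begin{prop}\label{prop:Basepoint}
Let $w,z$ be basepoints in a Heegaard diagram for $Y$ with $\fs_z=\fs_w+h$. Then for every $\fs\in\spin(Y)$,
$$\min_{\bx}\delta(\bx)\le\Delta_h(\fs)\le\max_{\bx}\delta(\bx).$$
\end{prop}

\begin{proof}
The complexes $CF^\infty_w(\fs)$ and $CF^\infty_z(\fs+h)$ are built on the same nonempty set $S$ of generators. Let $r$ be the minimum of $\delta$ on $S$, and put $t(\bx)=(\delta(\bx)-r)/2$. For $\bx,\by\in S$ the set $\pi_2(\bx,\by)$ is nonempty, and by (\ref{eq:Delta}) each $\phi$ in it satisfies
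\begin{equation}\label{eq:t}
n_w(\phi)+t(\by)=t(\bx)+n_z(\phi).
\end{equation}
Taking $\by$ with $t(\by)=0$, we see that $t$ takes nonnegative integer values on $S$. Define
$$\Phi\co CF^\infty_w(\fs)\to CF^\infty_z(\fs+h),\qquad\Phi[\bx,i]=[\bx,i-t(\bx)].$$
This map is bijective, and (\ref{eq:t}) says that $\Phi\partial_w=\partial_z\Phi$. It raises degrees by $\delta(\bx)-2t(\bx)=r$. Since $t\ge0$, it carries $CF^-_w(\fs)$ into $CF^-_z(\fs+h)$. It therefore induces a map $\Phi^+\co HF^+_w(\fs)\to HF^+_z(\fs+h)$ with $\Phi^+\pi_w=\pi_z\Phi_*$.

As $\Phi_*$ is onto, there is a class $\xi\in HF^\infty_w(\fs)$ of degree $d(Y,\fs+h)-r$ such that $\pi_z\Phi_*(\xi)$ is non-torsion. Then $\pi_w(\xi)$ is non-torsion too, so $d(Y,\fs)\le d(Y,\fs+h)-r$. This proves the first inequality. The second follows by exchanging $w$ and $z$, which replaces $(\fs,h,\delta)$ by $(\fs+h,-h,-\delta)$.
\end{proof}

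\subsection{Proof of Theorem~\ref{thm:Main}}

Let $h=\PD[K]$. If $\fs'=J(\fs+h)=J\fs-h$, then (\ref{eq:Conj}) gives
$$\Delta_h(\fs')=d(Y,J\fs)-d(Y,J(\fs+h))=-\Delta_h(\fs).$$
Hence
\begin{equation}\label{eq:Symm}
\min\Delta_h=-\max\Delta_h.
\end{equation}
Now take the diagram and basepoints of Section~\ref{sect:Diagram}. By (\ref{eq:Shift}), Proposition~\ref{prop:Basepoint} applies to them. Together with Proposition~\ref{prop:Count}, it yields
$$2\max\Delta_h=\max\Delta_h-\min\Delta_h\le\max\delta-\min\delta\le2\Big(1+\frac{-\chi(F)}q\Big).$$
This is (\ref{eq:Main}). The bound for $\Theta$ follows, because $\Delta_h$ depends only on the homology class of $K$.\qed


\section{An application to Floer simple knots}\label{sect:Appl}

To prove that the bound is attained one has to produce a surface, and for this we use Ni's theorem, as the earlier proofs do. In this section the coefficients are $\mathbb Z/2\mathbb Z$.

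Let $(\Sigma,\ba,\bb,w,z)$ be any doubly pointed diagram for $K$, labelled so that (\ref{eq:Shift}) holds. The group $\widehat{HFK}(Y,K)$ is the homology of the complex whose differential counts the disks missing both $w$ and $z$. It is graded by $\Gr_w$ and by $\Gr_z$. It also has an Alexander grading $A$, which satisfies $A(\bx)-A(\by)=n_z(\psi)-n_w(\psi)$ for a rational domain $\psi$ from $\bx$ to $\by$ \cite[Section~4]{Ni}. Let $A_{\max}$ and $A_{\min}$ be the extreme Alexander gradings in which $\widehat{HFK}(Y,K)$ is nonzero. We quote \cite[Theorem~1.1]{Ni} in the form recorded in \cite[Theorem~2.2]{NW}.

\begin{thm}[Ni]\label{thm:Ni}
If $F$ is a rational Seifert surface of minimal genus for $K$, then the left hand side of (\ref{eq:Main}) equals $A_{\max}-A_{\min}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Simple}]
Let $h=\PD[K]$, and let $G_{\fs}$ be the summand of $\widehat{HFK}(Y,K)$ coming from the generators with $\fs_w(\bx)=\fs$. The two basepoints give two spectral sequences starting at $G_{\fs}$. One converges to $\widehat{HF}(Y,\fs)$ and respects $\Gr_w$, while the other converges to $\widehat{HF}(Y,\fs+h)$ and respects $\Gr_z$. Since $Y$ is an L-space, these two groups are one-dimensional, in degrees $d(Y,\fs)$ and $d(Y,\fs+h)$. Since $K$ is Floer simple, each $G_{\fs}$ is one-dimensional as well. So $\delta$ takes the value $\Delta_h(\fs)$ on $G_{\fs}$.

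By (\ref{eq:Delta}), the function $\delta+2A$ is constant. Using (\ref{eq:Symm}), we get
$$A_{\max}-A_{\min}=\tfrac12\big(\max\Delta_h-\min\Delta_h\big)=\max\Delta_h.$$
Theorem~\ref{thm:Ni} now provides a surface for which (\ref{eq:Main}) is an equality. Applying Theorem~\ref{thm:Main} to the rational Seifert surfaces of $K_1$, we conclude that $\|K\|\le\|K_1\|$.
\end{proof}


\end{document}
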